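\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MPC}{\ensuremath{\mathsf{MPC}}}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\mincut}{\mathrm{mincut}}
\newcommand{\dist}{\mathrm{dist}}

\title{Parallel Batch-Dynamic Graphs Beyond Connectivity:\\
Resistances, Distances and Flows in Constant Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study graphs that change by batches of edge insertions and deletions in the massively parallel model, with strongly sublinear memory per machine. Connectivity is known to be maintainable in a constant number of rounds per batch, although it is conjectured to need $\Omega(\log n)$ rounds from scratch. We show that this advantage extends to the three standard quantitative measures of how well two vertices are connected. For every constant $\delta>0$ we maintain $(1+\epsilon)$-approximate effective resistances, constant-approximate distances, and polylogarithmically approximate maximum flow values, between all pairs of vertices of a weighted undirected graph. A batch of $k$ updates and queries, with $kn^{\delta}$ at most the memory of a machine, costs $O(1)$ rounds and $O(kn^{\delta})$ total communication. Both bounds are amortized and hold against an oblivious adversary.

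The algorithms use a constant number of vertex sparsifiers, each of which reacts to a batch in constant rounds. The main one is built from killed random walks, whose sampling probabilities are certified by paths with a constant number of hops.
\end{abstract}

\section{Introduction}

The cost of an algorithm in the Massively Parallel Computation (\MPC{}) model~\cite{KSV10} is measured first by its rounds and then by its communication. With $n^{\gamma}$ words per machine, $\gamma<1$, constant rounds appear out of reach for most graph problems. The 1-vs-2 cycles conjecture asserts that even connectivity needs $\Omega(\log n)$ rounds.

Dhulipala, Durfee, Kulkarni, Peng, Sawlani and Sun~\cite{DDKPSS20} proposed to avoid this barrier by following the graph as it changes. Extending the single-update model of Italiano et al.~\cite{ILMP19}, they maintained connectivity under batches of $k$ updates in $O(1)$ rounds with $\Otil(kn^{\delta})$ communication. Nowicki and Onak~\cite{NO21} obtained constant rounds for minimum spanning forest, 2-edge-connectivity and maximal matching, with communication linear in the size of the graph. Czumaj, Mishra and Mukherjee~\cite{CMM24} treated connectivity, spanning forests and approximate matching with small total memory.

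The authors of~\cite{DDKPSS20} intended their approach as a general alternative to static \MPC{} algorithms. A natural test is whether it can report how far apart two vertices are, how much flow they can exchange, or what the effective resistance between them is. A spanning forest determines none of these quantities.

Sequential dynamic algorithms do not settle the question. Constant-approximate distances~\cite{FGNS23,HLS24} and polylogarithmically approximate cuts~\cite{GHKMZ26} can be maintained in $n^{\delta}$ time per update. However, a direct simulation spends a round on each adaptive memory access, and so takes $kn^{\delta}$ rounds per batch. For resistances, the work of Durfee, Gao, Goranci and Peng~\cite{DGGP19} was improved by Chen et al.~\cite{CGHPS20} to $n^{2/3+o(1)}$ time per operation. Faster algorithms have been given for dense partially dynamic graphs~\cite{GKPZZ26} and for expanders~\cite{PSYZ26}. We know of no earlier algorithm for any of the three problems with constant rounds, strongly sublinear local memory and sublinear communication. We give one for each.

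\subsection{Our Results}

Fix constants $0<\delta<\gamma<1$ and let each machine have $\Otil(s)$ words, where $s=n^{\gamma}$. The graph has $n$ vertices, starts empty, and never has more than $m\le n^2$ edges. Weights lie in $[1/\poly(n),\poly(n)]$. The input is a sequence of $\poly(n)$ nonempty batches, each with at most $k\le s/n^{\delta}$ updates and queries.

\begin{definition}\label{def:bounds}
An algorithm \emph{meets the constant-round bounds} if the following hold with high probability.
\begin{enumerate}
\item The first $\tau$ batches take $O(\tau)$ rounds, for every $\tau$. Moreover, all but an $n^{-\Omega(\delta)}$ fraction of them take $O(1)$ rounds each.
\item If these batches contain $u$ operations, their total communication is $O(un^{\delta})$.
\item The total space is $O((m+n)n^{\delta})$.
\end{enumerate}
\end{definition}

\subsubsection*{Effective Resistances}

Let $\SC(G,Q)$ be the Schur complement of the Laplacian of $G$ onto a vertex set $Q$. It determines all resistances within $Q$, and the voltages on $Q$ for every demand supported on $Q$.

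\begin{theorem}\label{thm:er}
For every constant $\epsilon>0$, there is an algorithm meeting the constant-round bounds that answers effective resistance queries within a factor $1\pm\epsilon$ with high probability. More strongly, if $Q$ is the set of vertices queried in a batch, then one machine ends the batch holding a graph $H$ with
\[
(1-\epsilon)\SC(G,Q)\preceq \SC(H,Q)\preceq(1+\epsilon)\SC(G,Q).
\]
\end{theorem}

\subsubsection*{Distances and Maximum Flows}

\begin{theorem}\label{thm:dist}
There is an algorithm meeting the constant-round bounds that answers distance queries within a factor $(1/\delta)^{O(1/\delta)}$ with high probability.
\end{theorem}

\begin{theorem}\label{thm:flow}
There is an algorithm meeting the constant-round bounds that answers queries for the maximum flow value between two vertices within a factor $(\log n)^{O(1/\delta)}$ with high probability.
\end{theorem}

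Each of these queries also decides connectivity. Hence, as observed in~\cite{NO21}, the 1-vs-2 cycles conjecture rules out constant rounds for batches of size $s^{1+\Omega(1)}$.

Our guarantees are weaker than the connectivity theorem of~\cite{DDKPSS20} in two respects. They are amortized, and the space bound has a factor $n^{\delta}$. We do not know how to make every batch take constant rounds, or how to handle an adaptive adversary.

\subsection{Batch-Dynamic \MPC{} Model}

We use the model of~\cite{DDKPSS20}. In a round, each machine runs a polynomial-time computation and exchanges at most $\Otil(s)$ words. A batch arrives at one machine, the \emph{coordinator}. Its updates are applied first, and its queries must be answered before the next batch arrives. The sequence of batches does not depend on the random choices of the algorithm.

The notations $O(\cdot)$ and $\Otil(\cdot)$ may hide dependence on $\gamma$, $\delta$, $\epsilon$ and the exponent of the weight range, and $\Otil$ also hides powers of $\log n$. Constants in exponents of $\beta$ and in the approximation factors' exponents are absolute. We assume that $n$ is large. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$.

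Our algorithms consist of \emph{list operations}. These are: sorting a list, computing prefix or grouped sums and minima, reading or writing stored words or array ranges, and applying a local computation to each of a list of records of size at most $s$. An operation that handles $X$ words has \emph{volume} $X$. It takes $O(1)$ rounds and $\Otil(X)$ communication, even if $X>s$.

Indeed, the list occupies $O(\lceil X/s\rceil)$ consecutive machines, and only these run the sorting and prefix algorithms of~\cite{GSZ11}. Stored words are spread over the machines by hashing. Repeated requests for a word are merged by sorting, so no machine is overloaded. In the same way, a PRAM algorithm of work $W$ and depth $D$ runs in $O(D)$ rounds with $\Otil(W)$ communication.

\subsection{Our Techniques}

We use a hierarchy of vertex sparsifiers, as in~\cite{CGHPS20}. Each level shrinks the graph by roughly a factor $\beta=n^{\Theta(\delta)}$, and the last graph fits on the coordinator. A level may use $\poly(\beta)$ rounds when it is rebuilt, because rebuilds are rare. Between rebuilds it has two obligations. It must react to a batch in $O(1)$ rounds. It must also pass on far fewer than $\beta$ changes per update, because this factor is multiplied across the levels.

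\paragraph{Constant-hop certificates.}
The Schur complement is an average of random walks stopped at terminals~\cite{DGGP19}. To shrink the graph we must subsample the walks according to the resistance between their ends~\cite{SS11}. A deletion can change these resistances far away, and we must detect this in constant rounds.

We kill the walks at a random rate and regard each as a hyperedge. We prove that two vertices have small resistance if a sparse random sample of these hyperedges usually joins them in $O(1)$ hops. Testing distances in subsampled graphs goes back to Kapralov and Panigrahy~\cite{KP12}. Here the long-range information is stored in precomputed walks, so the test needs only constantly many hops. It can therefore be maintained in constant rounds with least-element labels~\cite{Cohen97}.

\paragraph{Few changes.}
Scanning time backwards, we show that few walks ever fail the test. The argument is in the spirit of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT95}. A selected walk may still be shortened many times, so we add terminals at vertices that lie on many selected walks. Choosing them by looking at the walks in the sparsifier would bias it. We choose them using an independent \emph{shadow} sample, and transfer the bound by a union bound over all possible choices.

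\paragraph{Distances and flows.}
For distances we apply the same labels to precomputed shortcuts. The shortcuts follow the subemulators of Andoni, Stein and Zhong~\cite{ASZ20}, and the use of slowly changing labels follows~\cite{FGNS23}. For flows we start from the $j$-trees of Madry~\cite{Madry10}, which build on R\"acke~\cite{Racke08} and were made dynamic in~\cite{CGHPS20,GHKMZ26}. We contract a changing forest by giving its edges very large conductance. The Schur complement algorithm then does the remaining work.

\subsection{Organization}

Section~\ref{sec:reduce} reduces Theorem~\ref{thm:er} to the construction of one level. Section~\ref{sec:labels} gives the label data structure. Sections~\ref{sec:walks} and~\ref{sec:cert} analyze killed walks and certificates. Section~\ref{sec:alg} presents the Schur complement algorithm and proves it correct. Sections~\ref{sec:dist} and~\ref{sec:flow} treat distances and flows.

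\section{Effective Resistances}\label{sec:reduce}

Let $\theta\le 1/4$ be a small absolute constant times $\delta$, fixed in Lemma~\ref{lem:hier}. Set
\[
\beta=\lceil n^{\theta}\rceil,\qquad \kappa=\lceil\theta^{-2}\rceil,\qquad \xi=n^{1/\kappa},\qquad \Gamma=\lceil C\log n\rceil,\qquad B=\Gamma\beta,
\]
where $C$ is a sufficiently large constant. Intermediate graphs may have parallel edges.

\begin{definition}[Reducer]
Let $M\ge s$ and $N=M/\beta$. A \emph{phase} consists of steps $t=0,\dots,\tau$, where $\tau\le\poly(n)$. Step $0$ supplies a graph $G_0$ and marks some vertices. Each later step inserts edges, deletes edges and marks vertices, giving the graph $G_t$. Every $G_t$ has $O(M)$ edges, and the phase has $O(N)$ updates and marks in total.

A \emph{reducer} maintains an output graph $H_t$ on the same vertex set, with polynomially bounded weights, and reports its changes. For every phase fixed in advance, w.h.p.:
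\begin{itemize}
\item[(R1)] step $0$ takes $\beta^{O(1)}$ rounds, and each later step takes $O(1)$ rounds;
\item[(R2)] the space, and the communication of the whole phase, are $M\beta^{O(1)}$, apart from $\Otil(1)$ words per step;
\item[(R3)] at most $\rho N$ edges are ever inserted into the output, counting those of $H_0$, where $\rho=\Otil(\xi)$.
\end{itemize}
\end{definition}

We use the following notation for a phase. The graph $F_t$ consists of the edges of $G_0$ not yet deleted, and $I_t$ is the set of inserted edges that are present. Thus $G_t=F_t+I_t$.

The set $Z_0$ contains the initial marks, the vertices with more than $\beta$ edges in $G_0$, and each non-isolated vertex of $G_0$ independently with probability $1/\beta$. The set $Z_t$ contains $Z_0$, all marks up to step $t$, and the endpoints of all updates up to step $t$. W.h.p.\ $|Z_\tau|=O(N)$. A vertex outside $Z_t$ has the same incident edges in $G_0$, $F_t$ and $G_t$.

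The following lemma is proved in Sections~\ref{sec:labels}--\ref{sec:alg}.

\begin{lemma}\label{lem:schur}
For every constant $\epsilon>0$ there is a reducer with the following property. W.h.p., at every step there is a set $T_t\supseteq Z_t$ that contains the endpoints of all edges of $H_t$, and the Laplacian of $H_t$ lies between $(1-\epsilon)\SC(G_t,T_t)$ and $(1+\epsilon)\SC(G_t,T_t)$.
\end{lemma}

\paragraph{The hierarchy.}
Given a reducer, let $M_0=m$, $N_i=M_i/\beta$ and $M_{i+1}=\rho N_i$. Let $L$ be the first index with $M_L\le s$. Level $i<L$ runs the reducer with parameter $M_i$ on a graph $G^{(i)}$, and its output is $G^{(i+1)}$. Here $G^{(0)}$ is the input, and the coordinator stores $G^{(L)}$. A batch passes through the levels in order. Each level receives the changes to its graph, together with the queried vertices $Q$ as marks.

In its first phase, a level just copies its input to its output. Whenever a batch would raise the number of operations in the current phase above $N_i$, the level \emph{restarts}. It applies the batch to its graph, deletes its old output, and starts a new phase with initial marks $Q$ and fresh randomness.

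\begin{lemma}\label{lem:hier}
For a suitable $\theta=\Theta(\delta)$, the hierarchy has $L\le4/\theta$ levels and meets the constant-round bounds.
\end{lemma}

\begin{proof}
Let $c$ be an absolute constant bounding the exponents in (R1) and (R2), and the exponent of $\beta$ in the size of any record. Put $\theta=\delta/(c+11)$. For large $n$ we have $4\rho+3\le n^{2\theta^2}\le\sqrt\beta$. Since $m\le n^2$, this gives $L\le 4/\theta$. As $L$ is constant, all weights stay polynomially bounded.

The input of a level, including the times at which it restarts, is determined by the batches and by the randomness of earlier levels. It is therefore independent of the level's own randomness, and (R1)--(R3) apply. By (R3), $G^{(i+1)}$ has at most $M_{i+1}$ edges. Also $|Q|\le 2k\le s/\beta\le N_i$.

Let $u_i$ be the number of operations that level $i$ receives during the first $\tau$ batches, so $u_0\le 2u\le 2k\tau$. Each restart accounts for more than $N_i$ operations, and each operation is counted at most twice. Hence there are at most $2u_i/N_i$ restarts. The level makes at most $u_i+2\rho u_i$ insertions into its output, and no more deletions than insertions. It forwards at most $u_i$ marks. So $u_{i+1}\le(4\rho+3)u_i$, and $u_i\le\beta^{8}u_0$ for all $i\le L$.

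The communication of level $i$ is $\Otil(u_i+\tau)+(2u_i/N_i)M_i\beta^{c}=O(u\beta^{c+9})$. A batch without a restart takes $O(1)$ rounds. All restarts together take
\[
\sum_{i<L}\frac{2u_i}{N_i}\,\beta^{c}=O\!\left(\frac{\tau k\beta^{c+9}}{s}\right)=O(\tau/\beta)
\]
rounds, which also bounds their number. The space bound follows from (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:er}]
Use Lemma~\ref{lem:schur} with accuracy $\epsilon\theta/20$, assuming $\epsilon<1$. Taking a Schur complement preserves the order $\preceq$, and $\SC(\SC(G,T),Q)=\SC(G,Q)$ for $Q\subseteq T$. So $H=G^{(L)}$ has the stated property. The coordinator answers the queries by solving Laplacian systems in $H$.
\end{proof}

\section{Batch-Dynamic Proximity Labels in \MPC{}}\label{sec:labels}

Let $Y$ be an unweighted multigraph that undergoes $\poly(n)$ batches of edge deletions. Choose $q=\lceil\Gamma\xi\rceil$ independent random orderings of the vertices. For an ordering $\pi$ and a radius $0\le r\le4\kappa^2$, the \emph{label} $c_{\pi,r}(v)$ is the first vertex under $\pi$ within $r$ hops of $v$. Two vertices \emph{agree} if they have the same label for some pair $(\pi,r)$. Vertices that agree are within
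\[
\alpha:=8\kappa^2
\]
hops of each other.

\begin{lemma}\label{lem:labels}
Suppose that $Y$ initially has $X$ edges and that its deletions are independent of the orderings. Then w.h.p.:
\begin{enumerate}
\item at all times, any two vertices within $2\kappa$ hops agree;
\item each label changes $O(\log n)$ times;
\item the labels can be initialized, and updated after each batch, with $O(\kappa^2)$ list operations, whose total volume over all batches is $\Otil(\xi X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a,b$ be within $h=2\kappa$ hops, and let $V_r$ be the ball of radius $r$ around $a$. The product of the ratios $|V_{2ih}|/|V_{(2i+2)h}|$ over $0\le i<\kappa$ is at least $1/n$. So one of them is at least $1/\xi$. For this $i$ take $r=(2i+1)h\le4\kappa^2$. The balls of radius $r$ around $a$ and $b$ both contain $V_{2ih}$ and are both contained in $V_{(2i+2)h}$. Each ordering therefore gives equal labels with probability at least $1/\xi$. All orderings fail with probability at most $e^{-\Gamma}$.

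(2) Balls only shrink. List the vertices of a ball in the order in which they leave it. A label that is lost comes first under $\pi$ among the vertices of some suffix of this list. A random permutation has $O(\log n)$ suffix minima w.h.p.

(3) The label $c_{\pi,r}(v)$ is the first of the labels $c_{\pi,r-1}$ of $v$ and its neighbors. We store the number of \emph{witnesses} that attain it, counting $v$ and each incident edge separately. After a batch we process $r=1,2,\dots$ in turn. Deleted edges, and vertices whose label of radius $r-1$ changed, decrement the counters for which they were witnesses. Labels only move later in $\pi$, so no new witness appears. A counter reaches zero exactly when its label changes, and we then recompute both from the adjacency list. Each label change causes $O(1)$ scans of one adjacency list. The volume bound now follows from (2).
\end{proof}

\section{Schur Complements From Killed Walks}\label{sec:walks}

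Let $F$ be a graph with conductances $w_e\in[1/U,U]$, where $U=\poly(n)$. Write $r_e=1/w_e$, let $d_v$ be the weighted degree of $v$, and let $R_F$ denote effective resistance. The \emph{energy} of $x\in\mathbb R^V$ is $\sum_{e=uv}w_e(x_u-x_v)^2$. We view $\SC(F,T)$ as the quadratic form that gives the least energy of an extension of $x\in\mathbb R^T$. Let $L_{ab}$ be the form $(x_a-x_b)^2$. For connected $a,b\in T$ we have
\begin{equation}\label{eq:lev}
L_{ab}\preceq R_F(a,b)\,\SC(F,T),\qquad R_F(a,b)\le nU .
\end{equation}

A \emph{$T$-excursion} is a walk $p$, taken up to reversal, whose ends are distinct vertices of $T$ and whose interior avoids $T$. Counting with multiplicity, define
\[
\nu(p)=\prod_{e\in p}w_e\Big/\prod_{v\text{ interior to }p}d_v,\qquad \ell(p)=\sum_{e\in p}r_e .
\]
If $p$ has ends $a,b$, we write $L_p=L_{ab}$, and note that $\ell(p)\ge R_F(a,b)$. Expanding the inverse in the Schur complement as a Neumann series gives the standard identity (see~\cite{DGGP19})
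\begin{equation}\label{eq:sc}
\SC(F,T)=\sum_{p}\nu(p)L_p .
\end{equation}

A \emph{class} is a power of two $\Lambda$. We use $O(\log n)$ consecutive classes. The smallest is $\Lambda_0\le\epsilon/(nU|E(G_0)|)$, and the largest is at least $\Gamma U$.

\begin{definition}[Probe]
A \emph{probe} of class $\Lambda$ with \emph{origin} $e$ is drawn as follows. Choose $\lambda$ uniformly in $[\Lambda,2\Lambda]$. With probability $1-e^{-\lambda r_e}$ the probe is \emph{void} and has no vertices. Otherwise it has two \emph{arms}, which are independent random walks from the two endpoints of $e$. Whenever an arm tries to cross an edge $f$, it dies instead with probability $1-e^{-\lambda r_f}$.
\end{definition}

An arm \emph{stopped at $T$} is its initial part up to and including its first vertex in $T$, or the whole arm if there is no such vertex. A probe is \emph{$T$-complete} if its arms first reach $T$ at two distinct vertices, called its \emph{ends}. Let $\mu_\Lambda$ be the sum, over all origins, of the laws of the probes of class $\Lambda$.

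The algorithm draws its probes in $G_0$. If the origin belongs to $F_t$ and $T\supseteq Z_t$, then a probe stopped at $T$ has the same law in $G_0$ as in $F_t$. In the analysis, probes are unstopped and are independent of $Z_0$. The algorithm needs only the vertices of each arm stopped at $Z_0$, listed in order of first visit.

\begin{lemma}\label{lem:gen}
For any family of $X\le\poly(n)$ probes, w.h.p.\ each of these lists has at most $B$ vertices. The lists can be generated with $O(B)$ list operations of total volume $X\beta^{O(1)}$.
\end{lemma}

\begin{proof}
The first $B$ distinct vertices of an arm all miss $Z_0$ with probability at most $(1-1/\beta)^B\le e^{-\Gamma}$.

As in~\cite{DGGP19}, we jump from one new vertex to the next. Let $W$ be the set visited so far. Its vertices are outside $Z_0$, so each has at most $\beta$ edges. Let $P$ be the transition matrix of the killed walk. From $v\in W$, the probability that the next new vertex is $v'$ is the $(v,v')$ entry of $(I-P_{W,W})^{-1}P_{W,V\setminus W}$. With the remaining probability the arm dies first. This is a local computation on a record of size $\beta^{O(1)}$.

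The row sums of $P$ are at most $1-1/\poly(n)$. Hence $O(\log n)$ bits of precision make the total variation error an arbitrarily small inverse polynomial, and we ignore it from now on.
\end{proof}

Call a $T$-complete probe of class $\Lambda$ with ends $a,b$ \emph{regular} if $\Lambda R_F(a,b)\le\Gamma$.

\begin{lemma}\label{lem:mean}
Let $F$ be a subgraph of $G_0$. A probe in $F$ is $T$-complete and irregular with probability at most $e^{-\Gamma}$. Moreover,
\[
(1-2\epsilon)\SC(F,T)\ \preceq\ \sum_\Lambda\Lambda\int \mathbf 1[\text{$T$-complete and regular}]\,L_{ab}\,d\mu_\Lambda\ \preceq\ \SC(F,T).
\]
\end{lemma}

\begin{proof}
An irregular probe survives a walk with $\lambda\ell(p)>\Gamma$, which gives the first claim.

Fix an excursion $p$ with ends $a,b$, and a position on it occupied by an edge $e$. Given $\lambda$, a probe with origin $e$ traces $p$, with the origin at this position, with probability $\nu(p)r_ee^{-\lambda\ell(p)}$. Summing over positions gives $\nu(p)\ell(p)e^{-\lambda\ell(p)}$. So the coefficient of $L_p$ in the middle expression is
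\[
\nu(p)\int_{\Lambda_0}^{\lambda^*}\ell(p)e^{-\lambda\ell(p)}\,d\lambda=\nu(p)\bigl(e^{-\Lambda_0\ell(p)}-e^{-\lambda^*\ell(p)}\bigr),
\]
where $\lambda^*$ is twice the largest class with $\Lambda R_F(a,b)\le\Gamma$. We have $\lambda^*\ge\min\{\Gamma U,\Gamma/R_F(a,b)\}\ge\Gamma/\ell(p)$. The coefficient therefore lies between $\nu(p)(1-\Lambda_0\ell(p)-e^{-\Gamma})$ and $\nu(p)$.

The same count with $\lambda=0$ shows that $\sum_p\nu(p)\ell(p)\le|E(F)|$. By~\eqref{eq:lev}, $\Lambda_0\sum_p\nu(p)\ell(p)L_p\preceq\epsilon\,\SC(F,T)$. Now apply~\eqref{eq:sc}.
\end{proof}

The next lemma is the reason for killing the walks.

\begin{lemma}\label{lem:cross}
Let $A,A'$ be disjoint vertex sets. Let $\mathcal C$ be the least energy in $F$ of a function that is $0$ on $A$ and $1$ on $A'$. Then the unstopped probes in $F$ that visit both sets have $\mu_\Lambda$-measure at most $3\mathcal C/\Lambda$.
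\end{lemma}

\begin{proof}
Join the two arms and the origin into one walk. If it visits both sets, it contains an $(A\cup A')$-excursion $p$ from $A$ to $A'$. By~\eqref{eq:sc}, these excursions satisfy $\sum_p\nu(p)=\mathcal C$. Fix $p$ and $\lambda$. We bound the expected number of occurrences of $p$, summed over all origins.

Occurrences that contain the origin contribute $\nu(p)\ell(p)e^{-\lambda\ell(p)}\le\nu(p)/\lambda$.

In any other occurrence, the walk continues from an end $v$ of $p$ along edges $f_1,\dots,f_j$, where $f_j$ is the origin. Writing out the transition probabilities shows that this configuration has probability at most
\[
\nu(p)\cdot\Pr[\text{an unkilled walk from $v$ begins with }f_1,\dots,f_j]\cdot r_{f_j}e^{-\lambda(r_{f_1}+\dots+r_{f_j})}.
\]
Along any infinite walk, $\sum_jr_{f_j}e^{-\lambda(r_{f_1}+\dots+r_{f_j})}\le\int_0^\infty e^{-\lambda z}dz=1/\lambda$. So each end of $p$ contributes at most $\nu(p)/\lambda$. Sum over $p$ and use $\lambda\ge\Lambda$.
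\end{proof}

\section{Resistance Certificates From Samples}\label{sec:cert}

From now on $\mu_\Lambda$ refers to $G_0$. For a family $S$ of probes, define a multigraph $Y_t(S)$ as follows. Each probe of $S$ whose origin is in $F_t$ contributes a clique on the vertices of its two arms stopped at $Z_t$. As $t$ grows, $Y_t(S)$ only loses edges.

Let $J=\lceil\log_2\beta\rceil$. For each class $\Lambda$ and each $1\le j\le J$ we draw $\Gamma$ independent \emph{certificate families}. In such a family $S$, each edge of $G_0$ is, independently with probability $2^{-j}$, the origin of one probe of class $\Lambda$. We maintain the labels of Section~\ref{sec:labels} on each $Y_t(S)$.

A pair of distinct vertices is \emph{$(\Lambda,j)$-certified} at step $t$ if its vertices agree in all $\Gamma$ families with these parameters. We first show that certified pairs have small resistance.

\begin{lemma}\label{lem:sound}
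W.h.p., every pair $a,b$ that is $(\Lambda,j)$-certified at a step $t$ satisfies
\[
\Lambda R_{F_t}(a,b)\le24\alpha^22^{-j}.
\]
\end{lemma}

\begin{proof}
Condition on the sets $Z_t$. Fix $t,\Lambda,j$ and a pair for which $R=R_{F_t}(a,b)$ violates the bound. Let $x\in[0,1]^V$ have $x_a=1$, $x_b=0$ and energy $1/R$ in $F_t$, which is $0$ if $R=\infty$. For integers $0\le i<2\alpha$ let
\[
A_i=\{v:x_v\le i/(2\alpha)\},\qquad A_i'=\{v:x_v\ge(i+1)/(2\alpha)\},
\]
and let $\mathcal C_i$ be the corresponding least energy. Clip $x$ to the $i$-th interval and rescale it by $2\alpha$. Across any edge, the differences of the clipped functions have the same sign and add up to the difference of $x$. Hence $\sum_i\mathcal C_i\le4\alpha^2/R$.

Suppose that $a,b$ are within $\alpha$ hops in $Y_t(S)$. Then $x$ varies by at least $1/\alpha$ on some probe of $S$ stopped at $Z_t$. That probe visits both $A_i$ and $A_i'$ for some $i$. By Lemma~\ref{lem:cross} applied to $F_t$, the probability that such a probe exists is at most
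\[
2^{-j}\cdot\frac3\Lambda\cdot\frac{4\alpha^2}{R}\le\frac12 .
\]
So the pair is certified with probability at most $2^{-\Gamma}$. A union bound finishes the proof.
\end{proof}

The algorithm will add terminals of its own, depending on the certificates. We therefore consider all possible additions at once. A \emph{schedule} is a sequence of sets $P_0\subseteq\dots\subseteq P_\tau\subseteq V$ with $|P_\tau|\le N$. It defines terminal sets $T_t=Z_t\cup P_t$. There are $n^{O(N)}$ schedules.

Given a schedule, a probe is \emph{complete at step $t$} if its origin is in $F_t$ and it is $T_t$-complete. For such a probe $\omega$ of class $\Lambda$, let $j_t(\omega)$ be the largest $j$ for which its ends are $(\Lambda,j)$-certified at step $t$, or $0$ if there is none. Its \emph{rate} is
\[
\sigma_t(\omega)=\max\{2^{-j_{t'}(\omega)}:\ t'\le t,\ \omega\text{ is complete at step }t'\},
\]
where the maximum of the empty set is $0$. Rates never decrease.

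\begin{lemma}\label{lem:mass}
W.h.p., every schedule satisfies $\sum_\Lambda\int\sigma_\tau\,d\mu_\Lambda=\Otil(\xi N)$.
\end{lemma}

\begin{proof}
Condition on the sets $Z_t$. Say that a probe \emph{escapes} a family $S$ if at some step $t$ it is complete and its ends are more than $2\kappa$ hops apart in $Y_t(S)$. Fix a certificate family $S$ with parameters $\Lambda,j$. We claim that w.h.p., for every schedule, the probes escaping $S$ have $\mu_\Lambda$-measure $\Otil(2^j\xi N)$.

\emph{A small subfamily.} Fix a schedule. Start with $S'=\emptyset$ and consider $t=\tau,\tau-1,\dots,0$. At each $t$, go through the members of $S$ that are complete at step $t$. If the ends of a member are more than $2\kappa$ hops apart in $Y_t(S')$, add the member to $S'$ and record this pair of ends.

A pair recorded at step $t'$ is an edge of $Y_{t'}(S')$, because $T_{t'}\supseteq Z_{t'}$. It is therefore an edge of $Y_t(S')$ for all $t\le t'$. So the recorded pairs form a graph on $T_\tau$ with no cycle of length at most $2\kappa$. By the Moore bound, $|S'|\le h$ for some fixed $h=O(\xi N)$, and we take $h\ge N$. By construction, no member of $S$ escapes $S'$. Also, every probe that escapes $S$ escapes $S'$.

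\emph{Union bound.} Fix a schedule and a set $E'$ of at most $h$ origins, and condition on the outcomes at $E'$. Let $\mathcal X$ be the set of probes that escape the members of $S$ with origin in $E'$. The other origins are independent. The probability that none of them contributes a member of $\mathcal X$ to $S$ is at most $\exp(-2^{-j}(\mu_\Lambda(\mathcal X)-h))$.

If $\mu_\Lambda(\mathcal X)\ge h+2^jh\Gamma$, this is at most $e^{-h\Gamma}$. There are $n^{O(h)}$ choices of the schedule and $E'$, so w.h.p.\ this happens for none of them. Taking $E'$ to be the set of origins of $S'$ proves the claim.

Finally, suppose that $\sigma_\tau(\omega)=2^{1-j}$ with $1\le j\le J$. At some step the ends of $\omega$ were not $(\Lambda,j)$-certified. By Lemma~\ref{lem:labels}(1), $\omega$ escapes one of the $\Gamma$ families with these parameters. Therefore
\[
\int\sigma_\tau\,d\mu_\Lambda\le2^{-J}\,O(M)+\sum_{j=1}^J2^{1-j}\,\Gamma\cdot\Otil(2^j\xi N)=\Otil(\xi N).\qedhere
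\]
\end{proof}

\section{Schur Complement Algorithm and Correctness}\label{sec:alg}

We now prove Lemma~\ref{lem:schur}. The error will be $O(\epsilon)$, which suffices after rescaling $\epsilon$.

\subsection{Algorithm for a Batch}

Let $K=\lceil\epsilon^{-2}\Gamma(\Gamma+24\alpha^2)\rceil$. For each edge of $G_0$ and each class, draw $K$ \emph{main} probes and $BK$ \emph{shadow} probes. Each receives an independent uniform threshold in $(0,1]$, which we now regard as part of the probe and of $\mu_\Lambda$. A probe is \emph{active} at step $t$ if its threshold is at most its rate $\sigma_t$. An active probe stays active.

The output $H_t$ consists of $I_t$ and one edge for each main probe that is active and complete at step $t$. This edge joins the ends of the probe and has conductance $\Lambda/(K\sigma_t)$.

\paragraph{Balancing.}
The sets $P_t$ of \emph{pivots} are chosen from the shadow probes, starting with $P_0=\emptyset$. Divide the steps into consecutive \emph{epochs} $1,2,\dots$ of $\eta=\lceil\log_2B\rceil+1$ steps each. Let $2^v$ be the largest power of two dividing $i$. The \emph{group} $\mathcal A_i$ consists of the shadow probes that became active in epochs $i-2^v+1,\dots,i$. As in the logarithmic method~\cite{BS80}, each probe lies in $O(\log n)$ groups. The probes activated in the first $i$ epochs are partitioned by $O(\log n)$ groups of index at most $i$.

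Let $y=\Otil(BK\xi)$ be a threshold fixed in Lemma~\ref{lem:recourse}. A non-terminal vertex is \emph{crowded} for a group if it lies on more than $y$ of the group's arms, stopped at the current terminals. As terminals are added, the set of crowded vertices only shrinks.

We balance $\mathcal A_i$ during epoch $i+1$, using one \emph{iteration} per step. The iterations have parameters $b=2^{\eta-1},\dots,2,1$. In each, every crowded vertex becomes a pivot independently with probability $\min\{1,\Gamma/b\}$.

Step $0$ draws $Z_0$ and all probes. It builds, for each vertex and each origin, the list of probes that contain it. It then computes the labels, the rates and $H_0$. The later steps are as follows.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Step}$(t)$
\begin{enumerate}
\item Run the next balancing iteration, if any, with terminals $T_{t-1}$. This gives $P_t$.
\item Form $Z_t$ from the batch, and set $T_t=Z_t\cup P_t$.
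\item Shorten or discard the certificate probes that contain a new vertex of $Z_t$ or have lost their origin. Delete the corresponding edges of each $Y_t(S)$, and update the labels.
\item Recompute the ends and the rate of every main or shadow probe that contains a new terminal, contains a vertex with a changed label, or has lost its origin.
\item Report the changes to $H_t$. Append the newly active shadow probes to a log, in which each group is a contiguous range.
\end{enumerate}
\end{minipage}}
\end{center}

The main probes influence neither the terminals nor the certificates.

\subsection{Approximation}

\begin{lemma}
W.h.p., the Laplacian of $H_t$ is within a factor $1\pm O(\epsilon)$ of $\SC(G_t,T_t)$ at every step.
\end{lemma}

\begin{proof}
The edges of $I_t$ join terminals, so $\SC(G_t,T_t)$ is $\SC(F_t,T_t)$ plus the Laplacian of $I_t$. Condition on everything except the main probes, and assume the conclusion of Lemma~\ref{lem:sound}. By Lemma~\ref{lem:mean}, w.h.p.\ no complete main probe is irregular in $F_t$. So we may replace the contributions of irregular probes by zero.

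The contributions of the main probes are then independent and positive semidefinite. A threshold is independent of its probe's rate. A complete regular probe with ends $a,b$ therefore contributes $(\Lambda/K)L_{ab}$ in expectation over its threshold. By Lemma~\ref{lem:mean}, the expected total lies between $(1-2\epsilon)\SC(F_t,T_t)$ and $\SC(F_t,T_t)$.

We have $\sigma_t\ge2^{-j_t}$. If $j_t\ge1$, then Lemma~\ref{lem:sound} gives $\Lambda R_{F_t}(a,b)/\sigma_t\le24\alpha^2$. If $j_t=0$, then $\sigma_t=1$, and regularity gives $\Lambda R_{F_t}(a,b)/\sigma_t\le\Gamma$. By~\eqref{eq:lev}, every contribution is $\preceq(\epsilon^2/\Gamma)\SC(F_t,T_t)$. The matrix Chernoff bound~\cite{Tropp12} shows that the total is within $O(\epsilon)\SC(F_t,T_t)$ of its mean, except with probability $ne^{-\Omega(\Gamma)}$.
\end{proof}

\subsection{Number of Changes}

\begin{lemma}\label{lem:balance}
W.h.p., each iteration on a group $\mathcal A$ creates $O(\Gamma|\mathcal A|/y)$ pivots, and after the last iteration no vertex is crowded for $\mathcal A$.
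\end{lemma}

\begin{proof}
We show that before the iteration with parameter $b$, every stopped arm has at most $b$ crowded vertices. This holds at first by Lemma~\ref{lem:gen}. Suppose that $b\ge2$ and an arm has more than $b/2$ crowded vertices. One of the first $b/2$ becomes a pivot, except with probability $e^{-\Gamma/2}$. The arm then stops at or before that vertex, which preserves the invariant. When $b=1$, all crowded vertices become pivots.

By the invariant, there are at most $2|\mathcal A|b/y$ crowded vertices. So the expected number of pivots is at most $2\Gamma|\mathcal A|/y$. If any vertex is crowded, then $2|\mathcal A|>y$ and this bound exceeds $\Gamma$. The Chernoff bound now applies.
\end{proof}

\begin{lemma}\label{lem:recourse}
For a suitable $y=\Otil(BK\xi)$, w.h.p.\ the pivots form a schedule and (R3) holds.
\end{lemma}

\begin{proof}
Condition on the sets $Z_t$, the certificate families and the orderings, and assume the conclusion of Lemma~\ref{lem:mass}. For any fixed schedule, the shadow probes are independent, and the history of each depends only on itself.

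\emph{Active probes and pivots.} For a fixed schedule, the expected number of active shadow probes at step $\tau$ is $BK\sum_\Lambda\int\sigma_\tau d\mu_\Lambda=\Otil(BK\xi N)$. Apply the Chernoff bound and take a union bound over the $n^{O(N)}$ schedules. W.h.p., every schedule activates at most $A^*=\Otil(BK\xi N)$ shadow probes.

Suppose that $|P_{t-1}|\le N$. Extending $P_0,\dots,P_{t-1}$ by a constant sequence gives a schedule, so at most $A^*$ shadow probes are active at step $t-1$. By Lemma~\ref{lem:balance}, $|P_t|=O(\Gamma\eta\log n\cdot A^*/y)$. Choose $y=\Otil(BK\xi)$ so that this is at most $N$. By induction, the pivots form a schedule.

\emph{Hits on shadow probes.} Say that a probe is \emph{hit} at step $t$ if it is active at step $t-1$ and one of its arms, stopped at $T_{t-1}$, contains a vertex of $T_t\setminus T_{t-1}$. Let $\chi(\omega)$ be the minimum of $2B$ and the number of hits on $\omega$. By Lemma~\ref{lem:gen}, w.h.p.\ $\chi$ equals the number of hits for every generated probe.

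In its epoch of activation and the next one, a shadow probe is hit at most $2\eta$ times. Any other hit occurs in some epoch $i+2$, on a probe activated in the first $i$ epochs. These probes are partitioned by $O(\log n)$ groups whose balancing has finished. So each new terminal causes $O(y\log n)$ such hits. For the schedule that the algorithm produces, we conclude that
\begin{equation}\label{eq:shadow}
\sum_{\omega\text{ shadow}}\chi(\omega)\le2\eta A^*+O(Ny\log n)=\Otil(BK\xi N).
\end{equation}

\emph{Transfer to the main probes.} For a fixed schedule let $\Psi=K\sum_\Lambda\int\chi\,d\mu_\Lambda$. The sum of $\chi/(2B)$ over the shadow probes has independent terms in $[0,1]$ and mean $\Psi/2$. It is below $\Psi/4$ with probability at most $e^{-\Psi/16}$. Take a union bound over the schedules with $\Psi\ge\Gamma N$. W.h.p., every schedule satisfies
\[
\Psi\le\Gamma N+\frac2B\sum_{\omega\text{ shadow}}\chi(\omega).
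\]
By~\eqref{eq:shadow}, the algorithm's schedule has $\Psi=\Otil(K\xi N)$.

The main probes are independent of this schedule, and $\Psi$ is the mean of their total $\chi$. So w.h.p.\ they are hit at most $2\Psi+O(B\log n)=\Otil(K\xi N)$ times, where we use $N\ge s/\beta\ge B$. By Lemma~\ref{lem:mass} and the Chernoff bound, $\Otil(K\xi N)$ of them become active.

A main probe inserts an output edge only when it is activated, when it is hit, or when its rate increases after activation. The last happens at most $J$ times. The sets $I_t$ account for $O(N)$ further insertions. Since $K=\Otil(1)$, (R3) follows.
\end{proof}

\subsection{Rounds and Communication}

There are $M\beta^{O(1)}$ probes, each with at most $2B$ stored vertices. Each vertex has $\Otil(\xi)\le\beta$ labels over all certificate families. By Lemmas~\ref{lem:labels} and~\ref{lem:gen}, step $0$ takes $\beta^{O(1)}$ rounds and has volume $M\beta^{O(1)}$.

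In a later step, the label update takes $O(\kappa^2)$ list operations. Every other line takes $O(1)$ list operations, however many probes are involved. This proves (R1).

Over the phase, the label updates have volume $M\beta^{O(1)}$. Each vertex causes $\Otil(\xi)$ scans of its list of probes: one when it enters $Z$, one when it enters $T$, and $O(\log n)$ for each label. Each origin is deleted at most once. Recomputing a probe has volume $\beta^{O(1)}$. Balancing reads each shadow probe $O(\eta\log n)$ times. This proves (R2). The output weights $\Lambda/(K\sigma_t)$ are polynomially bounded, so the proof of Lemma~\ref{lem:schur} is complete. \qed

\section{Distances}\label{sec:dist}

In this section the weights are lengths in $[1/U,U]$.

\begin{lemma}\label{lem:dist}
There is a reducer such that w.h.p., at every step, all $a,b\in Z_t$ satisfy
\[
\dist_{G_t}(a,b)\le\dist_{H_t}(a,b)\le32\kappa^2\,\dist_{G_t}(a,b).
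\]
\end{lemma}

\begin{proof}
\emph{Algorithm.} At step $0$, run Dijkstra's algorithm in $G_0$ from each non-isolated $u\notin Z_0$, with fixed tie-breaking, until it settles a vertex of $Z_0$. W.h.p.\ each search settles at most $B$ vertices. For each settled $v\notin Z_0$ and each edge $vv'$, store as a \emph{shortcut} the search path from $u$ to $v$ followed by $vv'$. Each edge of $G_0$ is also a shortcut. There are $M\beta^{O(1)}$ shortcuts, and they are found in $O(B)$ rounds.

A shortcut is \emph{valid} until one of its edges is deleted. For each power of two $d\in[1/U,2nU]$, let $Y_t^d$ be the unweighted graph that joins the ends of every valid shortcut of length at most $d$. Maintain labels on each $Y_t^d$. The output $H_t$ consists of $I_t$ and, for each $a\in Z_t$ and each $d$, an edge of length $4\kappa^2d$ from $a$ to each of its labels in $Y_t^d$.

A step finds the shortcuts through the deleted edges, updates the labels, and reports the changes for $Z_t$. Lemma~\ref{lem:labels} gives (R1) and (R2). Each vertex has $\Otil(\xi)$ labels, each of which changes $O(\log n)$ times. This gives (R3).

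\emph{Stretch.} No output edge is shorter than the distance between its ends in $G_t$, which gives the lower bound. The edges of $I_t$ are present in $H_t$ and have their ends in $Z_t$. So for the upper bound it suffices to consider a shortest path $p$ in $F_t$ from $a\in Z_t$ to $b\in Z_t$.

For $u$ on $p$, let $z(u)$ be the first vertex of $Z_t$ settled by the search from $u$, with $z(u)=u$ if $u\in Z_t$. Set $u_0=a$, and define $u_{i+1}$ as follows until $u_h=b$.
\begin{itemize}
\item If $u_i\in Z_t$, then $u_{i+1}$ is the next vertex of $p$.
\item Otherwise, $u_{i+1}$ is the first later vertex of $p$ that the search from $u_i$ does not settle before $z(u_i)$. It exists because $b\in Z_t$.
\end{itemize}
Let $\ell_i$ be the length of $p$ from $u_i$ to $u_{i+1}$, and put $\ell_h=0$.

In the first case, an edge of $F_t$ of length $\ell_i$ joins $u_i$ to $u_{i+1}$. In the second case, the predecessor of $u_{i+1}$ on $p$ is settled before $z(u_i)$. So a shortcut of length at most $\ell_i$ joins $u_i$ to $u_{i+1}$. The shortcut from $u_i$ to $z(u_i)$ also has length at most $\ell_i$, since $u_{i+1}$ is not settled earlier. Both are valid, because each of their edges has an endpoint outside $Z_t$.

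Hence $z(u_i)$ and $z(u_{i+1})$ are within three hops in $Y_t^d$ for some $d\le2\max\{\ell_i,\ell_{i+1}\}$. By Lemma~\ref{lem:labels}(1) they agree, so their distance in $H_t$ is at most $8\kappa^2d$. Summing over $i$ gives at most $32\kappa^2$ times the length of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Apply Lemma~\ref{lem:hier} to this reducer, and let the coordinator compute distances in $G^{(L)}$. The stretch is at most $(32\kappa^2)^{L}=(1/\delta)^{O(1/\delta)}$.
\end{proof}

\section{Maximum Flows}\label{sec:flow}

In this section the weights $w_e\in[1/U,U]$ are capacities. We work with minimum cuts, whose values equal the maximum flow values.

\subsection{A Random Forest With Small Loads}

We use the following theorem of Rozho\v{n}, Elkin, Grunau and Haeupler~\cite{REGH22}. Given polynomially bounded edge lengths $\ell_e$ and weights $w_e$, one can find, in near-linear work and polylogarithmic depth, a maximal spanning forest $\Phi$ with
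\[
\sum_{e=uv}w_e\,\dist_\Phi(u,v)\le\zeta\sum_ew_e\ell_e,\qquad \zeta=\log^{O(1)}n .
\]

For a maximal spanning forest $\Phi$ of $G_0$ and $f\in\Phi$, let $\load(f)$ be the total capacity of the edges of $G_0$ whose path in $\Phi$ uses $f$. Call $f$ \emph{heavy} if $\load(f)>\zeta\beta w_f$, and \emph{light} otherwise. The next lemma is the multiplicative weights construction of~\cite{Racke08,Madry10}, in the form that we need.

\begin{lemma}\label{lem:forest}
In $\beta^{O(1)}$ rounds and with $M\beta^{O(1)}$ communication, we can sample a maximal spanning forest $\Phi$ of $G_0$ with $O(N)$ heavy edges such that, for every edge $f$,
\[
\mathbb E\bigl[\load(f)\cdot\mathbf 1[f\text{ is a light edge of }\Phi]\bigr]=O(\zeta)\,w_f .
\]
\end{lemma}

\begin{proof}
Let $m_0=|E(G_0)|$. Start with $y_f=1$ for all edges, and repeat the following $D=\beta\lceil\log_2M\rceil$ times. Let $\bar y$ be the average of the $y_f$. Find a forest $\Phi$ for the lengths $\ell_f=(y_f+\bar y)/w_f$, and put $g_f=\load(f)/w_f$ for $f\in\Phi$. Multiply $y_f$ by $1+g_f/(\zeta\beta)$ for each light $f\in\Phi$.

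In each repetition,
\[
\sum_{f\in\Phi}g_f(y_f+\bar y)=\sum_{e=uv}w_e\,\dist_\Phi(u,v)\le2\zeta\sum_fy_f .
\]
Thus $\sum_fg_f\le2\zeta m_0$, so at most $2m_0/\beta$ edges are heavy. Also $\sum_fy_f$ grows by a factor of at most $1+2/\beta$. It therefore stays below $m_0e^{2D/\beta}=\poly(n)$.

Let $g^*_f$ be the sum of $g_f$ over the repetitions in which $f$ is a light forest edge. Since $1+z\ge2^z$ on $[0,1]$, the final $y_f$ is at least $2^{g_f^*/(\zeta\beta)}$. Hence $g_f^*/D=O(\zeta)$. Output the forest of a uniformly random repetition. Loads are computed with standard parallel tree algorithms.
\end{proof}

\subsection{Algorithm for a Batch}

Call $X\subseteq V$ \emph{closed} if it contains every vertex of degree at least three in the union of the $\Phi$-paths between vertices of $X$. Closing a set at most doubles its size. If $X$ is closed, each component of $\Phi-X$ has at most two neighbors in $X$.

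Let $X_0$ be a closed set of size $O(N)$ that contains the initial marks and the endpoints of the heavy edges, and such that each component of $\Phi-X_0$ has $O(\beta)$ vertices. Such a set is obtained from subtree sizes in polylogarithmic depth~\cite{GMT88}. Call these components \emph{regions}, and store each as one record. Let $X_t$ be the closure of $X_0$ together with all marks and update endpoints up to step $t$.

A \emph{segment} is a $\Phi$-path between two vertices of $X_t$ with no vertex of $X_t$ inside. Segments are edge-disjoint. From each segment we \emph{drop} the edge of least load, with fixed tie-breaking. The components of the remaining forest are the \emph{pieces}. Each piece either contains exactly one vertex of $X_t$, its \emph{root}, or spans an entire component of $G_t$ that avoids $X_t$.

When a segment is subdivided, its dropped edge is still the least in the part that contains it. So dropped edges stay dropped, and there are at most $|X_\tau|=O(N)$ of them. Heavy edges and deleted forest edges have both ends in $X_t$, so they are dropped. A new mark or endpoint changes only the region that contains it. Hence $X_t$ and the dropped edges are maintained with $O(1)$ list operations per step, and with volume $O(\beta)$ per operation.

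Let $W=O(MU)$ bound the total capacity of every $G_t$. Form $G_t'$ from $G_t$ by adding, parallel to each undropped edge of $\Phi$, an edge of conductance $16nW$. Run the reducer of Lemma~\ref{lem:schur} with $\epsilon=1/2$ on $G'_t$, marking all of $X_t$. This is a phase with $O(M)$ edges and $O(N)$ operations, and it is independent of that reducer's randomness. Its output $H_t$, read as a capacitated graph, is our output. Properties (R1)--(R3) are inherited.

\begin{lemma}\label{lem:flow}
W.h.p., $\mincut_{H_t}(a,b)\ge\mincut_{G_t}(a,b)/8$ at every step and for all marked $a,b$. For a fixed step and a fixed marked pair, with probability at least $1-\theta/10$,
\[
\mincut_{H_t}(a,b)\le O(\zeta/\theta)\,\mincut_{G_t}(a,b).
\]
\end{lemma}

\begin{proof}
The value of a cut is the energy of its indicator function. Assume the conclusion of Lemma~\ref{lem:schur}, and note that $T_t\supseteq X_t$.

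\emph{Lower bound.} Take a cut of $H_t$ that separates $a$ from $b$. Let $\varphi$ be a least-energy extension in $G_t'$ of its indicator on $T_t$. The energy $\mathcal E$ of $\varphi$ is at most twice the value of the cut. It remains to show that $\mincut_{G_t}(a,b)\le4\mathcal E$. This is clear if $\mathcal E\ge W$.

Otherwise, by Cauchy--Schwarz along the added edges, $\varphi$ varies within a piece by at most $\sqrt{n\mathcal E/(16nW)}\le1/4$. Give every rooted piece the value of its root, which is $0$ or $1$, and give rootless pieces the value $0$. This separates $a$ from $b$. Across every edge that it cuts, $\varphi$ differs by at least $1/2$. So its value in $G_t$ is at most $4\mathcal E$.

\emph{Upper bound.} Fix a minimum cut $S$ between $a$ and $b$ in $G_t$, chosen independently of $\Phi$. Let $S'$ be the union of the pieces whose root is in $S$. It separates $a$ from $b$ and cuts no added edge. Hence $\mincut_{H_t}(a,b)\le2\,\cut_{G_t}(S')$.

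For an undropped edge $f\in\Phi$ in a rooted piece, let $V_f$ be the part of the piece that $f$ separates from the root. It contains no vertex of $X_t$, so it lies in one component of $\Phi-X_t$. At most one segment passes through that component. So at most one dropped edge $f'$ is incident to $V_f$. If there is one, then $f$ lies on the same segment, between $f'$ and the root, and $\load(f')\le\load(f)$. The forest path of every edge of $G_0$ leaving $V_f$ uses $f$ or $f'$. These edges therefore have total capacity at most $2\load(f)$.

Now let $uv$ be an edge of $G_t$ that is cut by $S'$ but not by $S$. It is not in $I_t$, whose endpoints are roots. Its endpoints lie in different rooted pieces, and $S$ separates one of them, say $u$, from its root. So the path from $u$ to its root has an undropped edge $f$ that is cut by $S$, and $uv$ leaves $V_f$. Undropped edges are light and belong to $G_t$. Thus
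\[
\cut_{G_t}(S')\le\cut_{G_t}(S)+2\sum_{f\in F_t\text{ cut by }S}\load(f)\cdot\mathbf 1[f\text{ is a light edge of }\Phi].
\]
By Lemma~\ref{lem:forest}, the right side has expectation $O(\zeta)\,\cut_{G_t}(S)$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Run $\Gamma$ independent hierarchies with this reducer, each with its own machine for the last graph. By Lemma~\ref{lem:hier}, applied with $\delta/2$ in place of $\delta$, they together meet the constant-round bounds. Answer a query $a,b$ with $8^L$ times the smallest value of $\mincut_{G^{(L)}}(a,b)$ among the hierarchies.

By Lemma~\ref{lem:flow}, w.h.p.\ the answer is at least the true value. Since $L\le4/\theta$, a given hierarchy satisfies the upper bound of that lemma at all its levels with probability at least $1/2$. So w.h.p.\ some hierarchy does. The answer is then at most $O(\zeta/\theta)^{L}=(\log n)^{O(1/\delta)}$ times the true value.
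\end{proof}

\end{document}
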